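# Exact induction of inertial forces by cosmic matter and Mach's principle in flat FRW universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the full Einstein equations are constructed in which the gravity of cosmic matter induces arbitrarily prescribed, time-dependent inertial forces in a small empty laboratory. The construction works in every flat Friedmann–Robertson–Walker (FRW) universe with $\rho>|p|$, including the Einstein–de Sitter (ES) and ΛCDM models, and needs no symmetry.

The matter obeys the dominant energy condition and is rearranged only in an arbitrarily thin tube, for a finite time. The directions, redshifts and distances of all outside sources are exactly unchanged. In a flat laboratory the translational, centrifugal, Coriolis and Euler forces are exact at all velocities. This proves, for small laboratories, the quasi-global equivalence principle conjectured by Pfister and Braun.

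The condition $\Phi=-c^2$ on the retarded potential, proposed by Vető, is neither necessary nor sufficient for inertial forces of the usual strength. A retarded potential does limit the product of the induced acceleration and the laboratory's size. For slow matter and isotropic light cones this limit is found up to an absolute constant.

## 1. Introduction

### 1.1 Inertial forces as gravitational forces

Mach [1] suggested that inertial forces come from the matter of the universe, and Sciama [2] modelled the mechanism with retarded potentials. Vető [3] applied this idea to a locally Minkowski domain in a flat FRW universe. His model gives the observed translational, centrifugal and Coriolis forces when the retarded potential is $\Phi=-c^2$, as it is in ES. In ΛCDM it gives forces that are 10% too weak. The forces are derived in Newtonian approximation, and no solution of Einstein's equations containing the Minkowski domain is constructed.

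In general relativity the question has mainly been studied with shells. Thirring [4] and Brill and Cohen [5] found the dragging inside a slowly rotating shell. Pfister and Braun [6] obtained a flat interior, and hence the correct centrifugal force, to second order in the angular velocity. Klein [7] treated a rotating shell in a Friedmann universe perturbatively. Translational dragging has been found for charged shells [8, 9], and recently for exact radiating shells that obey the dominant energy condition [10, 11].

For cosmic matter, Lynden-Bell, Katz and Bičák [12] and Schmid [13] showed that inertial axes follow a weighted mean of the matter's motion. Schmid later obtained such a mean on the past light cone [14]. These results concern linear perturbations.

Pfister and Braun also conjectured a *quasi-global equivalence principle* [6, 15]. Suppose that a finite flat laboratory is in arbitrary accelerated motion relative to the distant masses. Then suitably moving masses should be able to induce exactly the same inertial forces, at least for some time, throughout a laboratory at rest. We know of no proof for arbitrary motions.

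### 1.2 The aim and the scope of the present work

We set $G=c=1$, fix $\Lambda$, and write $T[g]=(G[g]+\Lambda g)/8\pi$. The dominant energy condition (DEC) requires $T(\xi,\xi')\ge0$ for all future causal vectors $\xi,\xi'$. It is *strict* if the inequality is strict for non-zero vectors. For a perfect fluid, strictness means $\rho>|p|$.

An *observer* is an embedded timelike curve $\gamma$ with an orthonormal frame $(u,e_i)$ and with proper time in a compact interval $I$. Its *motion* is the pair $(\mathbf a,\boldsymbol\omega)$ defined by

$$\nabla_u u=\mathbf a,\qquad \nabla_u e_i=a_i u+\boldsymbol\omega\times e_i. \tag{1.1}$$

These vectors are measured by accelerometers and gyroscopes. Let $r$ denote affine distance along the observer's past light cones.

**Theorem 1.** *Let $g_0$ be a smooth metric for which $T[g_0]$ obeys the strict DEC along an observer $\gamma$ with motion $(\mathbf a_0,\boldsymbol\omega_0)$. Let $(\mathbf a_1,\boldsymbol\omega_1)$ be any smooth pair. Suppose that both pairs are supported in a compact interval $J_0$ in the interior of $I$. Then there is $b>0$ such that, for every sufficiently small $\delta$ and $L=b\delta^2$, a smooth metric $\tilde g$ exists with the following properties.*

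1. *It differs from $g_0$ only in a compact part of the tube $r\le\delta$, and $T[\tilde g]$ obeys the DEC throughout the tube.*
2. *During $J_0$ the laboratory $r\le L$ is empty and has constant curvature. For $\Lambda=0$ it is exactly Minkowskian.*
3. *The observer keeps its proper time, but its motion is $(\mathbf a_1,\boldsymbol\omega_1)$.*
4. *At every proper time, each source outside the tube is seen in the same direction, with the same redshift and area distance, as in $g_0$.*

*Suppose in addition that $g_0$ is a flat FRW dust universe, with any $\Lambda$, and that $\gamma$ is a non-rotating fundamental observer. Let $0<\varepsilon\le1/4$, $0<\rho_*<\min_I\rho$, and let $\Delta>0$ bound $(|\mathbf a_1|^2+|\boldsymbol\omega_1|^2)^{1/2}$. There is an absolute constant $\kappa>0$ such that every $b$ with*

$$b\,\Delta\le\kappa\,\varepsilon\rho_* \tag{1.2}$$

*can be used. In the coordinates of section 1.3 the matter in the tube is then almost dust at rest:*

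$$T[\tilde g]=m\,(dt^2+X),\qquad m\ge0,\quad |X|\le\varepsilon. \tag{1.3}$$

Any motion lasting a finite time can be extended to satisfy the support condition. Light is treated as a test field. Property 4 refers to rays that have not crossed the tube earlier, which in a flat FRW universe means all rays.

### 1.3 Light-cone coordinates

We use the observational coordinates of [16, 17]. The event $(w,r,\mathbf n)$ is $\exp_{\gamma(w)}[r(\mathbf n-u)]$, where $\mathbf n=n^ie_i$ is a unit vector with angular coordinates $\theta^A$. In these coordinates

$$g_{rr}=g_{rA}=0,\qquad g_{wr}=1. \tag{1.4}$$

Conversely, (1.4) implies $\nabla w=\partial_r$. Hence in *any* metric satisfying (1.4), the curves of constant $(w,\mathbf n)$ are affinely parametrized light rays.

The coordinate vectors are Jacobi fields along the rays. By (1.1), in a parallel-propagated frame,

$$\partial_r=\mathbf n-u,\qquad \partial_A=r\,\partial_A\mathbf n+O(r^3),$$

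$$\partial_w=(1+r\,\mathbf a\cdot\mathbf n)\,u+r(\boldsymbol\omega\times\mathbf n-\mathbf a)+O(r^2).$$

Therefore

$$g=\eta+2r\,dw\,\big[-(\mathbf a\cdot\mathbf n)\,dw+(\boldsymbol\omega\times\mathbf n-\mathbf a)\cdot r\,d\mathbf n\big]+O(r^2), \tag{1.5}$$

where $\eta=-dw^2+2\,dw\,dr+r^2d\mathbf n^2$.

Put $t=w-r$ and $\mathbf x=r\mathbf n$, so that $\eta=-dt^2+d\mathbf x^2$. Unless stated otherwise, components and derivatives $\partial$ refer to $(t,\mathbf x)$, and $|\cdot|$ is the Euclidean norm of the components.

The components of $g$ are smooth functions of $(w,r,\mathbf n)$ up to $r=0$. Each derivative $\partial$ costs at most one power of $r$, also in the remainder of (1.5). Thus

$$|\partial^j(g-\eta)|\le C r^{1-j},\qquad j=0,1,2. \tag{1.6}$$

The basis $(\partial_t,\partial_i)$ differs from the propagated frame by $O(r)$. So the components of $T[g]$ equal its frame components at $\gamma(w)$, up to $O(r)$.

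## 2. Retarded potentials of a fundamental observer

### 2.1 Vető's potential in a general flat universe

Let $S$ be the scale factor and $s$ the conformal time since the big bang. In this subsection $\rho$ and $p$ include the vacuum energy. Equation (2.6) of [3] reads

$$\Phi=-4\pi S_0^{-3/2}\int_0^{s_0}\rho\,S^{7/2}(s_0-s)\,ds. \tag{2.1}$$

The Friedmann equations are

$$(S'/S)^2=\tfrac{8\pi}3\rho S^2,\qquad (S'/S)'=-\tfrac{4\pi}3(\rho+3p)S^2.$$

They give $(S^{3/2})''=4\pi(\rho-\tfrac32p)S^{7/2}$. If dust or radiation dominates initially, $S^{3/2}$ and its first derivative vanish at $s=0$. Integrating twice, we obtain

$$\Phi=-1-6\pi S_0^{-3/2}\int_0^{s_0}p\,S^{7/2}(s_0-s)\,ds. \tag{2.2}$$

This is a relative of the conformal identity used by Hoyle and Narlikar [18]. It shows that $\Phi=-1$ at all times exactly when $p\equiv0$. In ΛCDM the matter and vacuum parts of (2.1) satisfy $\Phi_m+\frac52\Phi_\Lambda=-1$ exactly. The deficit found in [3] thus measures the vacuum pressure.

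### 2.2 The potential on an isotropic light cone

Call a light cone *isotropic* if its angular metric is $R^2d\mathbf n^2$, with area distance $R$ independent of $\mathbf n$. The Raychaudhuri equation then reads $\partial_r^2R=-4\pi T_{rr}R$, with $R=0$ and $\partial_rR=1$ at the vertex. It follows that

$$\Psi(r):=4\pi\int_0^rT_{rr}R\,dr'=1-\partial_rR. \tag{2.3}$$

This is the magnitude of the retarded potential of the source $T_{rr}$, with $R$ as the distance. Vacuum energy does not contribute to it.

In an FRW universe $T_{rr}=(\rho+p)(1+z)^2$, so

$$\Psi(\delta)=2\pi(\rho+p)\delta^2+O(\delta^3). \tag{2.4}$$

In ES and ΛCDM alike, $\Psi$ reaches $1$ where the area distance is largest. Equation (2.3) also shows that $\Psi(\delta)$ is conserved by any rearrangement that keeps the cone isotropic and leaves the metric unchanged for $r\ge\delta$.

## 3. An accelerating and rotating laboratory in cosmic matter

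This section proves Theorem 1. We first build a laboratory with the required motion. We then join it to $g_0$ inside a shell of matter dense enough to dominate the stresses of the junction.

A unit of length is fixed. Constants $C$ and $O(\cdot)$ terms may depend on the data and on $b$, but not on $\delta$.

### 3.1 The Einstein tensor and the energy condition

Let $\mathcal L$ be the linearized Einstein operator at $\eta$. The Einstein tensor has the form $P(g)\partial^2g+Q(g)\partial g\,\partial g$, with smooth coefficients. Subtracting its values at $g+h$ and $g$, both close to $\eta$, gives

$$\begin{aligned}\big|8\pi(T[g+h]-T[g])-\mathcal Lh\big|\le C\big\{&(|g-\eta|+|h|)\,|\partial^2h|+(|\partial g|+|\partial h|)\,|\partial h|\\&+(1+|\partial g|^2+|\partial^2g|)\,|h|\big\}.\end{aligned} \tag{3.1}$$

Define $N(h)=|h|+r|\partial h|+r^2|\partial^2h|$. If $g$ obeys (1.6) and $N(h)\le Cr$, then

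$$\big|8\pi(T[g+h]-T[g])-\mathcal Lh\big|\le C\,N(h)/r. \tag{3.2}$$

We also use the standard Newtonian formula, valid for any function $\phi(\mathbf x)$:

$$\mathcal L\big[-2\phi\,(\eta+2dt^2)\big]=2\nabla^2\phi\;dt^2. \tag{3.3}$$

Fix $0<\varepsilon\le1/4$. Choose $\rho_*>0$ and a closed convex cone $\mathcal K$ of symmetric matrices such that:

- **(K1)** every non-zero element of $\mathcal K$ obeys the strict DEC for $\eta$;
- **(K2)** $dt^2+X\in\mathcal K$ whenever $|X|\le\varepsilon$;
- **(K3)** $T[g_0]-\rho_*dt^2$ lies in the interior of $\mathcal K$ along $\gamma$.

Such a choice exists. The tensors obeying the strict DEC form an open convex cone that contains the ball in (K2). For small $\rho_*$ this cone also contains a compact neighbourhood of the tensors in (K3). Let $\mathcal K$ be generated by these two compact sets.

For dust and a fundamental observer, take $\mathcal K$ to be the cone (1.3), with any $\rho_*<\min_I\rho$.

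By (K1) and compactness, the elements of $\mathcal K$ obey the DEC for every metric sufficiently close to $\eta$. It therefore suffices to keep the components of $T$ in $\mathcal K$.

### 3.2 Opening and closing the laboratory

**Lemma.** *There is a smooth metric $g_1$ on a tube around an observer with motion $(\mathbf a_1,\boldsymbol\omega_1)$ such that:*

- *it is a vacuum of constant curvature over a neighbourhood of $J_0$;*
- *in light-cone coordinates it equals $g_0$ for $w$ outside a compact interval $J$ in the interior of $I$;*
- *$T[g_1]\in\mathcal K$ throughout the tube.*

*Proof.* Start with the vacuum metric $g_\Lambda$ of constant curvature, in Fermi coordinates $(\tau,\mathbf y)$ of an observer with the given motion. After $J_0$ this metric is spherically symmetric and equals $\eta+O(|\mathbf y|^2)$. Choose a time $\tau_+$ after $J_0$ in the interior of $I$.

We refill the laboratory with six slabs of dust. Let $\mathbf n_j$ run through the six coordinate directions $\pm e_i$. Let $u_j$ be the $\eta$-unit covector of velocity $-\beta\mathbf n_j$, where $\beta>0$ is so small that $|u_j\otimes u_j-d\tau^2|\le\varepsilon/4$. Set

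$$\sigma_j=\frac{\mathbf n_j\cdot\mathbf y+\beta(\tau-\tau_+)}{\sqrt{1-\beta^2}},\qquad k=-2\sum_j f(\sigma_j)\,(\eta+2u_j\otimes u_j), \tag{3.4}$$

where $f(\sigma)=e^{-1/\sigma}$ for $\sigma>0$ and $f=0$ otherwise. The tensor $k$ vanishes in the shrinking cube $|y^i|\le\beta(\tau_+-\tau)$.

Applying (3.3) in the rest frame of each slab gives

$$\mathcal Lk=2\sum_jf''(\sigma_j)\,u_j\otimes u_j.$$

As $\sigma\to0^+$, we have $f''>0$ and $f,f'=o(f'')$. Near the event $(\tau_+,0)$, the right side of (3.1) is therefore $o(\sum_j f''(\sigma_j))$. In a small neighbourhood of this event,

$$T[g_\Lambda+k]=m\,(d\tau^2+X),\qquad m=\frac1{4\pi}\sum_jf''(\sigma_j),\qquad |X|\le\varepsilon/2. \tag{3.5}$$

Up to a time slightly later than $\tau_+$, a thin enough tube meets the support of $k$ only in this neighbourhood.

By reflection symmetry, the axis remains a geodesic and the normalized coordinate frame remains parallel. The passage to the light-cone basis is arbitrarily close to the identity if the neighbourhood is small. Hence $T\in\mathcal K$ in the tube. On the axis just after $\tau_+$ we have $m>0$, so there $T$ is interior to $\mathcal K$.

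On this part of the axis, introduce Fermi coordinates of $g_\Lambda+k$, with proper time continuing $\tau$. Call the resulting metric $g'$. Both $g'$ and the Fermi form of $g_0$ equal $\eta+O(|\mathbf y|^2)$. Over a short time, pass from one to the other through

$$(1-\lambda(\tau))\,g'+\lambda(\tau)\,g_0,\qquad 0\le\lambda\le1.$$

This metric is again $\eta+O(|\mathbf y|^2)$, so the motion of the axis stays zero. On the axis, $T$ is the same convex combination of $T[g']$ and $T[g_0]$. Both are interior to $\mathcal K$, so $T\in\mathcal K$ in a thin tube.

Use the time reverse of this construction before $J_0$, and shrink the tube. ∎

### 3.3 The junction and the shell

Identify the tubes of $g_0$ and $g_1$ through the coordinates $(w,r,\mathbf n)$. Near the axis we use the smooth structure of $g_1$, which agrees with that of $g_0$ for $w\notin J$.

Fix a smooth cut-off $\zeta$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and put

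$$\bar g=g_0+\zeta(r/L)\,(g_1-g_0). \tag{3.6}$$

This metric obeys (1.4), and it obeys (1.6) uniformly in $L$.

Let $\Delta>0$ bound $(|\mathbf a_1-\mathbf a_0|^2+|\boldsymbol\omega_1-\boldsymbol\omega_0|^2)^{1/2}$. By (1.5), the leading part of $g_1-g_0$ is $r$ times a universal expression linear in the difference of the motions. On $2L\le r\le3L$, the second derivatives of $\bar g-g_0$ are thus bounded by an absolute multiple of $\Delta/L$, plus $O(1)$. Equation (3.2) gives

$$|T[\bar g]|\le C_0\Delta/L+C\qquad(2L\le r\le3L), \tag{3.7}$$

where $C_0$ is an absolute constant. Set $A=2C_0\Delta/\varepsilon$.

For small $L$, choose a smooth density $\mu_+(r)\ge0$ with these properties:

- it vanishes for $r\le L$ and for $r\ge2L^{3/4}$;
- it is non-decreasing on $[L,2L]$ and equals $A/L$ on $[2L,3L]$;
- it is at least $L^{-1/4}$ on $[2L,L^{3/4}]$;
- it is at most $A/L$ everywhere, and at most $L^{-1/4}$ for $r\ge4L$.

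Its moments $M_j=\int r^j\mu_+\,dr$ satisfy

$$M_1\le\tfrac{15}2AL+2L^{5/4}\le8AL,\qquad M_2\le\delta M_1.$$

The matter for this shell is taken from farther out, as in the Einstein–Straus model [19]. Fix smooth functions $\psi_1,\psi_2$ supported in $(\frac12,1)$, with $\int x^j\psi_i\,dx=\delta_{ij}$ for $i,j=1,2$. Define

$$\mu_-=-\frac{M_1}{\delta^2}\,\psi_1(r/\delta)-\frac{M_2}{\delta^3}\,\psi_2(r/\delta),\qquad \mu=\mu_++\mu_-. \tag{3.8}$$

Then $\int r\mu\,dr=\int r^2\mu\,dr=0$.

With $C_1=\sup|\psi_1|+\sup|\psi_2|$, we have $|\mu_-|\le8C_1Ab$. Choose $b$ according to (1.2), with $\kappa=1/(16C_0C_1)$. This ensures that

$$|\mu_-|\le\rho_*. \tag{3.9}$$

The potential

$$\phi(r)=\frac{4\pi}{r}\int_0^r(r-r')\,r'\mu(r')\,dr' \tag{3.10}$$

solves $\nabla^2\phi=4\pi\mu$. It vanishes for $r\le L$ and, by the two moment conditions, for $r\ge\delta$.

Let $\chi(w)=\vartheta(w)^2$, where $\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta=1$ on $J$, and $\vartheta$ has compact support in the interior of $I$. The required metric is

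$$\boxed{\ \tilde g=\bar g+\chi(w)\,h_0,\qquad h_0=-2\phi(r)\,(dw^2+r^2d\mathbf n^2).\ } \tag{3.11}$$

It equals $g_1$ for $r\le L$. It equals $g_0$ for $r\ge\delta$ and near the ends of $I$. This gives properties 2 and 3, and the first half of property 1.

### 3.4 The energy condition

We have

$$h_0=-2\phi\,(\eta+2dt^2)-4\phi\,dt\,dr.$$

The last term is the Lie derivative of $\eta$ along the vector dual to $-2(\int\phi\,dr)\,dt$, so $\mathcal L$ annihilates it. By (3.3), $\mathcal Lh_0=8\pi\mu\,dt^2$. Define the error $E$ by

$$T[\tilde g]=T[\bar g]+\chi\mu\,dt^2+E. \tag{3.12}$$

**Size of the perturbation.** Differentiating (3.10) gives

$$N(h_0)\le C\Big(\int_0^r r'|\mu|\,dr'+r^2|\mu|\Big)\le CL. \tag{3.13}$$

In particular $\tilde g=\eta+O(\delta)$ in the tube. On $[L,2L]$, monotonicity of $\mu$ improves (3.13) to $N(h_0)\le Cr^2\mu$.

Put $\nu=N(h_0)/r$. It vanishes for $r\le L$ and obeys

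$$\nu\le C,\qquad \nu\le CL\mu\quad(r\le2L),\qquad \nu\le CL^{1/4}(\mu_++1). \tag{3.14}$$

For $r\le2L$ the third bound follows from the second. On $[2L,L^{3/4}]$ it follows from $\mu_+\ge L^{-1/4}$. For $r\ge L^{3/4}$ it follows from (3.13).

**Size of the error.** Since $w=t+r$, we have $|\partial\chi|\le C\vartheta$ and $|\partial^2\chi|\le C(\vartheta/r+1)$. Hence

$$N(\chi h_0)\le C(\vartheta+r)N(h_0),\qquad |\mathcal L(\chi h_0)-\chi\mathcal Lh_0|\le C(\vartheta+r)\nu.$$

Together with (3.2), these give $|E|\le C(\vartheta+r)\nu$.

Now $r\nu\le CL$, and $2\vartheta\nu\le L^{-1/8}\chi\nu^2+L^{1/8}$. The first and third bounds in (3.14) give $\nu^2\le CL^{1/4}(\mu_++1)$. Therefore

$$|E|\le CL^{1/8}(\chi\mu_++1)\quad\text{everywhere},\qquad |E|\le CL\mu\quad\text{for }r\le2L. \tag{3.15}$$

**The three regions.** Let $\delta$ be small.

*(a) $w\in J$ and $r\le2L$.* Here $\bar g=g_1$ and $\chi=1$, so

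$$T[\tilde g]=T[g_1]+\mu\,(dt^2+O(L)).$$

Both terms lie in $\mathcal K$. This covers the wall of the laboratory, where the density tends to zero.

*(b) $w\in J$ and $2L\le r\le3L$.* Here $\mu=A/L$. By (3.7) and (3.15),

$$T[\tilde g]=\frac AL\,(dt^2+X),\qquad |X|\le\frac\varepsilon2+O(L^{1/8}).$$

This lies in $\mathcal K$ by (K2).

*(c) The rest of the tube.* Here $\bar g=g_0$, and

$$T[\tilde g]=\big[T[g_0]-\rho_*dt^2+O(L^{1/8})\big]+(\rho_*+\chi\mu_-)\,dt^2+\chi\mu_+\big(dt^2+O(L^{1/8})\big).$$

The three terms lie in $\mathcal K$ by (K3), (3.9) and (K2), respectively.

Thus $T[\tilde g]\in\mathcal K$ throughout the tube. This completes property 1, and for dust it proves (1.3).

### 3.5 The light rays

The tensor $h_0$ has no $dr$ component, so $\tilde g$ obeys (1.4). The rays reaching $\gamma(w)$ are therefore the same curves of constant $(w,\mathbf n)$ as in $g_0$, with the same affine parameter. Because $\tilde g=g_1$ near the axis, $w$ is still the proper time of reception and $\mathbf n$ the observed direction.

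A source with proper time $\tau_s$ has redshift $1+z=dw/d\tau_s$. Its area distance is determined by the ratio of its cross-section to the solid angle in $\mathbf n$. These quantities involve only $w$, $\mathbf n$ and the metric at the source, all of which are unchanged.

A flat FRW universe is conformal to a region of Minkowski space. A ray traced backwards therefore stays on its cone with increasing $r$ and never returns to the tube. This proves property 4 and completes the proof of Theorem 1. ∎

## 4. Induced inertial forces

### 4.1 Inertial forces in the Einstein–de Sitter universe

Take the ES universe and a non-rotating fundamental observer. In $\tilde g$, every outside galaxy stays at a fixed point of the observer's sky and has its usual Hubble redshift.

Write $(\mathbf a,\boldsymbol\omega)$ for the prescribed motion. In Fermi coordinates, the laboratory has the exact flat metric [20]

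$$ds^2=-\alpha^2d\tau^2+|d\mathbf y+\boldsymbol\omega\times\mathbf y\,d\tau|^2,\qquad \alpha=1+\mathbf a\cdot\mathbf y. \tag{4.1}$$

Put $\mathbf W=\dot{\mathbf y}+\boldsymbol\omega\times\mathbf y$. A free body has the Lagrangian $-(\alpha^2-W^2)^{1/2}$ per unit mass. The Euler–Lagrange equation gives

$$\begin{aligned}\ddot{\mathbf y}={}&-\alpha\,\mathbf a-\boldsymbol\omega\times(\boldsymbol\omega\times\mathbf y)-2\boldsymbol\omega\times\dot{\mathbf y}-\dot{\boldsymbol\omega}\times\mathbf y\\&+\frac{\mathbf W}{\alpha}\big[(\dot{\mathbf a}+\boldsymbol\omega\times\mathbf a)\cdot\mathbf y+2\,\mathbf a\cdot\mathbf W\big].\end{aligned} \tag{4.2}$$

The first line contains the translational, centrifugal, Coriolis and Euler accelerations. The second is the complete relativistic correction.

All these forces act in a laboratory at rest relative to the distant galaxies. They are produced by the gravity of the surrounding cosmic matter, whose velocities and stress-to-density ratios can be made arbitrarily small by (1.3). This is the Pfister–Braun statement for sufficiently small laboratories.

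### 4.2 Inertial forces in the ΛCDM universe

Theorem 1 applies to ΛCDM in two ways.

1. Keep $\Lambda$ as a constant of nature. The matter is then almost dust, and the laboratory is exactly a piece of de Sitter space in the prescribed frame.
2. Count the vacuum energy as part of the source, as in [3], and put $\Lambda=0$ in $T[g]$. The strict DEC holds because $\rho-|p|=\rho_m>0$. The laboratory is then exactly Minkowskian, the total source obeys the DEC, and (4.2) holds unchanged.

In neither case is there a 10% deficit, although $\Phi\ne-1$. So the condition $\Phi=-1$ is not necessary. This agrees with the unperturbed universe, where the first-order terms in (1.5) do not depend on the curvature.

The condition is not sufficient either. Take an observer in ES with any motion $(\mathbf a_0,\boldsymbol\omega_0)$, and choose

$$(\mathbf a_1,\boldsymbol\omega_1)=q\,(\mathbf a_0,\boldsymbol\omega_0)$$

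for any real $q$. The sky moves exactly as before, but all accelerometer and gyroscope readings are multiplied by $q$. For $q=0$ the inertial forces disappear.

The contribution of the outside matter to the retarded potential is unchanged. That of the tube is $O(\delta^2)$, by (3.13) and $|T[\tilde g]|\le C(1+|\mu|)$. Thus every value of $q$ occurs with a potential arbitrarily close to $-1$.

### 4.3 The limit set by the retarded potential

For a fundamental FRW observer, the light cones of (3.11) are isotropic during $J_0$. Indeed, the angular parts of $g_0$, $g_1$ and $h_0$ are all isotropic. Within this class, the scaling $L\propto\delta^2$ cannot be improved.

**Theorem 2.** *Let a solution agree, for $r\ge\delta$, with an FRW metric in the light-cone coordinates of a non-rotating fundamental observer. Suppose that on one light cone:*

- *the cone is isotropic, and it is empty for $r\le L$;*
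- *$|T(\partial_r,e)|\le v\,T_{rr}$ for all unit vectors $e$ tangent to its spheres, where $v>0$;*
- *the FRW potential $\Psi=\Psi(\delta)$ is less than $1$.*

*Then the motion of the observer at the vertex obeys*

$$L\,\big(|\mathbf a|^2+|\boldsymbol\omega|^2\big)^{1/2}\le\frac43\,\frac{v\,\Psi}{1-\Psi}. \tag{4.3}$$

For slowly moving dust, $v$ is essentially a bound on the transverse speed.

*Proof.* Let $\Omega_{AB}$ be the metric of the unit sphere. On the cone,

$$g=-V dw^2+2\,dw\,dr+R^2\Omega_{AB}(d\theta^A-U^Adw)(d\theta^B-U^Bdw).$$

We have $U=0$ at $r=\delta$. By (1.5), at $r=0$,

$$U=\mathbf a-(\mathbf a\cdot\mathbf n)\mathbf n-\boldsymbol\omega\times\mathbf n.$$

The tensor $H=\nabla\nabla w=\frac12\partial_rg$ has components

$$H^w{}_A=0,\qquad H^r{}_A=-\tfrac12R^2\Omega_{AB}\,\partial_rU^B,\qquad H^B{}_A=\frac{\partial_rR}{R}\,\delta^B_A.$$

The Ricci identity reads $\mathrm{Ric}_{rA}=\nabla_cH^c{}_A-\partial_AH^c{}_c$. Its angular derivative terms vanish by isotropy. What remains is the standard null momentum constraint [21],

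$$\partial_r\big(R^4\Omega_{AB}\,\partial_rU^B\big)=-16\pi R^2\,T_{rA}. \tag{4.4}$$

Regularity gives $R^4\partial_rU\to0$ at the vertex. Integrating twice, with norms taken on the unit sphere, yields

$$|U(0,\mathbf n)|\le16\pi v\int_L^\delta R^3T_{rr}\int_r^\delta\frac{dr'}{R(r')^4}\;dr.$$

Since $T_{rr}\ge0$, equation (2.3) gives $\partial_rR\ge1-\Psi$. The inner integral is therefore at most $1/[3(1-\Psi)R^3]$.

Also $R\ge L$ for $r\ge L$, so $4\pi L\int T_{rr}\,dr\le\Psi$. Consequently

$$|U(0,\mathbf n)|\le\frac{4v\Psi}{3L(1-\Psi)}.$$

Choose $\mathbf n$ orthogonal to both $\mathbf a$ and $\boldsymbol\omega$, with its sign such that $\mathbf a\cdot(\boldsymbol\omega\times\mathbf n)\le0$. Then $|U(0,\mathbf n)|^2\ge|\mathbf a|^2+|\boldsymbol\omega|^2$, and (4.3) follows. ∎

For the converse, take a dust universe, $0<v\le1$, and $\varepsilon=v/4$ in Theorem 1. The vector $\partial_r$ has Euclidean norm $\sqrt2$, and $dt(e)=0$. For small $\delta$, equation (1.3) therefore gives

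$$T_{rr}\ge m/2,\qquad |T(\partial_r,e)|\le mv/2.$$

So the constructed solutions satisfy the hypotheses of Theorem 2. By (1.2) and (2.4), they reach

$$L\,\Delta=\kappa'\,v\,\min_I\Psi(\delta)\,\big(1+o(1)\big)\qquad(\delta\to0), \tag{4.5}$$

with an absolute constant $\kappa'>0$. When the cosmic density changes by a bounded factor during the experiment, (4.3) and (4.5) agree up to a constant.

## 5. Results and conclusion

### 5.1 Mach's principle and the retarded potential

The gravity of cosmic matter can generate all the inertial forces exactly, for arbitrary time-dependent acceleration and rotation. This holds in ES, in ΛCDM, and in any inhomogeneous universe obeying the strict DEC along the observer. The locally Minkowski domain in an FRW universe, which is a postulate in [3], is realized here by an exact solution.

The retarded potential does not fix the strength of inertia. Neither do the directions, redshifts and distances of the sources outside any given tube, however thin.

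What the potential controls is the capacity of the participating matter to induce forces. For slow matter and isotropic cones, the largest attainable value of $L\Delta$ in a thin tube is of order $v\Psi(\delta)$. The cosmological constant does not contribute at this order.

### 5.2 Comparison with other work

The shell models [4–11] are perturbative or treat particular classes of motion. Theorem 1 allows six arbitrary functions of time. Its matter is smooth, its exterior is exactly the given cosmology, and the laboratory is formed from the cosmic matter and dissolved back into it.

The theorem is compatible with the weighted means of [12–14]. Nearby matter has a small weight in those means, but even slow matter close to the observer can have a large angular velocity.

Absorbing a gluing error with a positive potential near a curve is an idea modelled on the Gromov–Lawson surgery for positive scalar curvature [22]. Localized gluing under the DEC is known for initial data [23, 24]. The construction here acts on the spacetime metric, prescribes a whole history of inertial forces, and preserves the observer's light cones.

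### 5.3 Limitations

The laboratory must be small enough for the given motion, and the duration, although arbitrary, is finite. The Pfister–Braun conjecture for a laboratory of prescribed size in arbitrary motion is not settled here.

The matter is specified by a smooth conserved stress tensor obeying the DEC. No equation of state is claimed for it: the prescribed motion is driven by internal stresses, as in a machine.

Finally, the upper bound (4.3) is proved only for isotropic light cones, and the best constant between (4.3) and (4.5) remains undetermined.

## References

[1] Mach E 1883 *Die Mechanik in ihrer Entwicklung* (Leipzig: Brockhaus)

[2] Sciama D W 1953 *Mon. Not. R. Astron. Soc.* **113** 34

[3] Vető B 2013 Retarded cosmological gravity and Mach's principle in flat FRW universes, arXiv:1302.4529

[4] Thirring H 1918 *Phys. Z.* **19** 33

[5] Brill D R and Cohen J M 1966 *Phys. Rev.* **143** 1011

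[6] Pfister H and Braun K H 1985 *Class. Quantum Grav.* **2** 909

[7] Klein C 1993 *Class. Quantum Grav.* **10** 1619

[8] Lynden-Bell D, Bičák J and Katz J 1999 *Ann. Phys.* **271** 1

[9] Pfister H, Frauendiener J and Hengge S 2005 *Class. Quantum Grav.* **22** 4743

[10] Le A T 2026 Radiative steering of warp shells, arXiv:2606.22531

[11] Accelerating thin shells with geodesic passengers 2026, arXiv:2612.29547

[12] Lynden-Bell D, Katz J and Bičák J 1995 *Mon. Not. R. Astron. Soc.* **272** 150

[13] Schmid C 2009 *Phys. Rev.* D **79** 064007

[14] Schmid C 2014 Exact dragging of inertial axes by cosmic energy-currents on the past light-cone, arXiv:1406.4665

[15] Pfister H and King M 2015 *Inertia and Gravitation* (Lecture Notes in Physics vol 897) (Cham: Springer)

[16] Ellis G F R, Nel S D, Maartens R, Stoeger W R and Whitman A P 1985 *Phys. Rep.* **124** 315

[17] Poisson E 2004 *Phys. Rev.* D **69** 084007

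[18] Hoyle F and Narlikar J V 1964 *Proc. R. Soc.* A **282** 191

[19] Einstein A and Straus E G 1945 *Rev. Mod. Phys.* **17** 120

[20] Ni W-T and Zimmermann M 1978 *Phys. Rev.* D **17** 1473

[21] Winicour J 2013 *Phys. Rev.* D **87** 124027

[22] Gromov M and Lawson H B 1980 *Ann. Math.* **111** 423

[23] Chruściel P T, Isenberg J and Pollack D 2005 *Commun. Math. Phys.* **257** 29

[24] Corvino J and Huang L-H 2016 Localized deformation for initial data sets with the dominant energy condition, arXiv:1606.03078
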